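# Invariant chains: a short local–global proof, and stabilization without Higman's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a shorter proof of the local–global theorem of Kahle, Le and Römer for invariant chains under closure operations. It uses no auxiliary lemma. We also give a new proof of their theorem that every Inc-invariant chain of ideals stabilizes, by applying Hilbert's basis theorem once to a maximal counterexample. This proof needs no monomial order, no Gröbner basis, and neither Dickson's nor Higman's lemma.

## 1. Known results and what is new

Kahle, Le and Römer [KLR] prove two principal results. We use the numbering of the arXiv version.

**The local–global theorem** [KLR, Theorem 2.16] is their central theorem. It compares stabilization of a chain with equivariant finite generation of its limit. Their proof is the only one I know in this generality. Later work applies the theorem to cones [LR] and extends that case beyond nonnegative cones [L, Theorem 4.1].

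**The stabilization theorem** [KLR, Theorem 6.3] says that every Inc-invariant chain of polynomial ideals stabilizes. The corresponding statement for the limit ring is due to D. E. Cohen [C1, C2]. It was rediscovered by Aschenbrenner–Hillar [AH] and Hillar–Sullivant [HS]; see also [D]. The chain version is stated in [HS], and [KLR] closes a gap in that proof. It also follows from the work of Nagel–Römer [NR].

These proofs for ideals all pass to leading monomials and use a well-quasi-order on monomials. The shortest, in [KLR], cites a Gröbner reduction and Higman's lemma [H], applied over an alphabet that is well-quasi-ordered by Dickson's lemma.

We prove both theorems at full strength.

* **Theorem A (§2)** is the local–global theorem. For the local-to-global direction, [KLR] prove two inclusions separately, using two lemmas (2.12(i) and 2.15) and a six-step computation. Here one chain of three inclusions gives both at once. The converse is their sandwich argument, shortened. The original proof is already elementary, so the gain here is economy, not a new method. The proof also shows that the closedness hypothesis in their Corollary 2.17 is redundant.

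* **Theorem B (§3)** is the stabilization theorem, over any commutative Noetherian ring. Here the method is, to my knowledge, new. Both the reduction to monomials and the combinatorics of words disappear. The only inputs are Zorn's lemma and the classical Hilbert basis theorem for modules, whose short proof is included.

Section 4 derives the versions for Sym and Inc and repairs a gap in the application to ideals in [KLR]. No result of [KLR] is used.

*Sources of ideas.* Taking a maximal non-finitely generated ideal is a device familiar from I. S. Cohen's criterion for Noetherian rings [Co]. Its order-theoretic counterpart is the minimal-counterexample method for well-quasi-orders; see [NW] and [F, Chapter 4]. Shifting the index is used to prove Noetherianity with constant coefficients in [CEFN] and [GL].

## 2. The local–global theorem

A *closure operation* is an extensive, monotone, idempotent map on subsets. Let $S_1\subseteq S_2\subseteq\cdots$ be sets with union $S$. Fix closure operations $\langle\cdot\rangle_n$ on $S_n$ and $\langle\cdot\rangle$ on $S$.

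Fix also a set $\Pi$ of maps $S\to S$ and, for $m\le n$, sets $\Pi_{m,n}$ of maps $S_m\to S_n$. Write $\Pi X=\{\pi(x):\pi\in\Pi,\ x\in X\}$, and similarly $\Pi_{m,n}X$. These sets of maps need not contain identities or be closed under composition.

An *invariant chain* is an increasing sequence of $\langle\cdot\rangle_n$-closed sets $A_n\subseteq S_n$ with $\Pi_{m,n}A_m\subseteq A_n$ for all $m\le n$. Its limit is $A_\infty=\bigcup_nA_n$. The chain *stabilizes* if there is an $r$ such that $A_n=\langle\Pi_{m,n}A_m\rangle_n$ for all $n\ge m\ge r$. It is *eventually saturated* if $A_n=A_\infty\cap S_n$ for all large $n$.

The hypotheses of [KLR] are the following, each required for all indices.

* **(C)** Consistent closures: $\langle X\rangle\cap S_n=\langle X\cap S_n\rangle_n$ for $X\subseteq S$.
* **(W)** Weakly consistent maps: $\Pi X=\bigcup_{n\ge m}\Pi_{m,n}X$ for $X\subseteq S_m$.
* **(M)** Consistent maps: $\Pi X\cap S_n=\Pi_{m,n}X$ for $X\subseteq S_m$. This implies (W).
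* **(P)** Compatibility: $\Pi_{m,n}\langle X\rangle_m\subseteq\langle\Pi_{m,n}X\rangle_n$ for $X\subseteq S_m$.
* **(F)** Local finiteness: $\Pi_{m,n}X$ is finite for finite $X\subseteq S_m$.

**Theorem A.** *Assume (C). For an invariant chain $(A_n)$, consider the statements:*

*(a) the chain stabilizes, and for all large $n$ the set $A_n$ is the $\langle\cdot\rangle_n$-closure of a finite set;*

*(b) $A_\infty=\langle\Pi G\rangle$ for some finite $G\subseteq A_\infty$.*

*Then:*

*(i) If (W) and (P) hold and $A_\infty$ is closed, then (a) implies (b).*

*(ii) If (M) and (F) hold, then (b) implies (a) and eventual saturation.*

**Proof.** (i) Choose $m$ beyond the point of stabilization and a finite $G$ with $A_m=\langle G\rangle_m$. For $n\ge m$, the closed set $\langle\Pi_{m,n}G\rangle_n$ contains $\Pi_{m,n}A_m$ by (P), so it contains $A_n$. Thus
$$
\Pi_{m,n}G\ \subseteq\ A_n\ \subseteq\ \langle\Pi_{m,n}G\rangle_n\ \subseteq\ \langle\Pi G\rangle, \tag{1}
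$$
where the last inclusion holds by (C) and (W). Taking the union over $n\ge m$ gives $\Pi G\subseteq A_\infty\subseteq\langle\Pi G\rangle$. Since $A_\infty$ is closed, (b) follows.

(ii) Choose $r$ with $G\subseteq A_r$, and let $n\ge m\ge r$. By (M) and (F), the set $G_n=\Pi G\cap S_n$ is a finite subset of $\Pi_{m,n}A_m$. Intersecting (b) with $S_n$ and using (C) gives
$$
A_\infty\cap S_n\ =\ \langle G_n\rangle_n\ \subseteq\ \langle\Pi_{m,n}A_m\rangle_n\ \subseteq\ A_n. \tag{2}
$$
The last set lies in the first, so all four are equal. This gives finite generation, stabilization and saturation. ∎

**Remark 1.** Under (C), (M) and (P), statement (a) implies (b) without the assumption that $A_\infty$ is closed. Indeed, for $n\ge m$, (1) gives $A_n=\langle\Pi_{m,n}G\rangle_n$, which equals $\langle\Pi G\rangle\cap S_n$ by (M) and (C). Now take the union over $n$.

## 3. Chains of ideals stabilize

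Let $K$ be a commutative Noetherian ring and fix $c\ge1$. Put $[n]=\{1,\dots,n\}$ and
$$
R_n=K[x_{i,j}: i\in[c],\ j\in[n]],\qquad R_0=K.
$$
Increasing maps are always strictly increasing. An increasing map $\pi:[m]\to[n]$ induces a $K$-algebra map $R_m\to R_n$ by $x_{i,j}\mapsto x_{i,\pi(j)}$.

An *Inc-invariant chain of ideals* is a sequence of ideals $I_n\subseteq R_n$, for $n\ge0$, with $\pi(I_m)\subseteq I_n$ for all such $\pi$. A chain indexed from $1$, as in [KLR], is included by putting $I_0=0$.

**Theorem B.** *Every Inc-invariant chain of ideals stabilizes. That is, there is an $r$ such that, for all $n\ge m\ge r$, the ideal $I_n$ is generated by the sets $\pi(I_m)$ with $\pi:[m]\to[n]$ increasing.*

We first recall the classical input, with the proof of Sarges [S].

**Hilbert's basis theorem.** *Let $\Lambda$ be a ring, not necessarily commutative, and let $N$ be a Noetherian left $\Lambda$-module. For central variables $y=(y_1,\dots,y_c)$, the $\Lambda[y]$-module $N[y]$ is Noetherian.*

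*Proof.* By induction we may assume $c=1$. Suppose a submodule $P\subseteq N[y]$ is not finitely generated. Successively choose $f_j\in P\setminus\sum_{i<j}\Lambda[y]f_i$ of least degree $d_j$. Then $d_1\le d_2\le\cdots$. Let $a_j$ be the leading coefficient of $f_j$. Since $N$ is Noetherian, $a_j=\sum_{i<j}\lambda_ia_i$ for some $j$ and some $\lambda_i\in\Lambda$. Then $f_j-\sum_{i<j}\lambda_iy^{d_j-d_i}f_i$ contradicts the minimality of $d_j$. ∎

**Proof of Theorem B.**

*Chains are submodules.* Put $M=\bigoplus_{n\ge0}R_n$. For an increasing $\pi:[m]\to[n]$ and $a\in R_n$, define an operator $T_{a,\pi}$ on $M$. It sends $f$ in the summand $R_m$ to $a\,\pi(f)$ in the summand $R_n$, and it kills the other summands. Let $\Lambda$ be the unital ring generated by these operators.

The projections onto the summands are among the operators. Hence the $\Lambda$-submodules of $M$ are exactly the sums $J=\bigoplus J_n$ of Inc-invariant chains of ideals. We will show that all of them are finitely generated.

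*The shift.* For each $n$, call the last $c$ variables $x_{i,n+1}$ of $R_{n+1}$ by the names $y_i$. Then
$$
R_{n+1}=R_n[y],\qquad \bigoplus_{n\ge0}R_{n+1}=M[y].
$$
Under this identification, the coefficientwise action of $T_{a,\pi}$ on $M[y]$ is the operator $T_{a,\pi^+}$, where $\pi^+$ extends $\pi$ by $m+1\mapsto n+1$. So for every submodule $J\subseteq M$, the shift
$$
J^+=\bigoplus_{n\ge0}J_{n+1}
$$
is a $\Lambda[y]$-submodule of $M[y]$. It contains $J[y]$, because $J_{n+1}$ is an ideal containing $J_n$.

*The main step.* Suppose some submodule of $M$ is not finitely generated. The union of a nonempty totally ordered family of such submodules is again not finitely generated, since finitely many generators would lie in one member. By Zorn's lemma there is a maximal such submodule $I$.

Every strictly larger submodule is finitely generated, so $M/I$ is Noetherian. By Hilbert's basis theorem, $(M/I)[y]=M[y]/I[y]$ is Noetherian over $\Lambda[y]$. Its submodule $I^+/I[y]$ therefore has finitely many generators.

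Lift these generators to $I^+\subseteq I$. Let $J\subseteq I$ be the $\Lambda$-submodule of $M$ generated by the lifts and by finitely many generators of the ideal $I_0\subseteq K$. Then $J^+$ contains the lifts, so $I^+=J^++I[y]$. Hence
$$
I_0=J_0,\qquad I_{n+1}=J_{n+1}+I_n[y]\quad(n\ge0).
$$
If $I_n=J_n$, then $I_n[y]\subseteq J_{n+1}$, so $I_{n+1}=J_{n+1}$. By induction $I=J$. Thus $I$ is finitely generated, a contradiction.

*Stabilization.* Now let $I$ be any Inc-invariant chain. Splitting generators into components, choose finitely many generators $g\in I_{k(g)}$, and choose $r$ with $k(g)\le r$ for all $g$. A product of two operators $T_{a,\pi}$ is zero or another such operator. So $I_n$ is the ideal generated by the elements $\pi(g)$, with $\pi:[k(g)]\to[n]$ increasing.

Let $n\ge m\ge r$. Enlarge the image of such a $\pi$ to an $m$-element subset of $[n]$. This factors $\pi$ into increasing maps
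$$
[k(g)]\xrightarrow{\ \rho\ }[m]\xrightarrow{\ \tau\ }[n]. \tag{3}
$$
Then $\pi(g)=\tau(\rho(g))\in\tau(I_m)$, as required. ∎

## 4. Consequences for Sym and Inc

This section is not needed for the two proofs above.

### Closure operations

As in [KLR], let either $S_n=R_n$, or let the $S_n\subseteq\mathbb R^n$ be increasing and stable under permutations of coordinates. The *support* of a vector is the set of its nonzero positions. The support of a polynomial is the set of $j$ such that some $x_{i,j}$ occurs in it. Injections act by renumbering. The element $\pi v$ depends only on the restriction of $\pi$ to $\operatorname{supp}v$, and it has support $\pi(\operatorname{supp}v)$.

Let $\Pi$ be either Sym, the finitary permutations of $\mathbb N$, or Inc, the increasing maps $\mathbb N\to\mathbb N$. Let $\Pi_{m,n}$ consist of the injective, respectively increasing, maps $[m]\to[n]$. These are exactly the restrictions of those elements of $\Pi$ that send $[m]$ into $[n]$. So (W) and (F) hold.

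**Corollary 2** (cf. [KLR, Theorems 4.10 and 4.11]). *Assume (C) and (P), and let $(A_n)$ be an invariant chain.*

1. *For Sym, (a) and (b) are equivalent, and they imply:*

   *(c) there is an $r$ such that, for all $n\ge r$, we have $A_n=A_\infty\cap S_n$ and $A_n$ is generated by finitely many elements of support size at most $r$.*

   *Conversely, (c) implies (a), provided each $S_n$ contains all elements of $S$ supported in $[n]$.*

2. *For Inc, (a) implies (b) if $A_\infty$ is closed, and (b) implies (a) if the chain is eventually saturated.*

**Proof.** (1) Let $m\le n$, $v\in S_m$ and $\sigma\in\mathrm{Sym}$ with $\sigma v\in S_n$. Then $\sigma$ maps $\operatorname{supp}v$ into $[n]$, and this restriction extends to an injection $[m]\to[n]$. So (M) holds. Theorem A and Remark 1 give (a) ⇔ (b), and equation (2) gives (c).

Assume (c) and the proviso. Some permutation of $[n]$ moves a given generator of $A_n$ into $A_\infty\cap S_r=A_r$. That generator therefore lies in $\Pi_{m,n}A_m$ whenever $n\ge m\ge r$. This proves (a).

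(2) The first claim is Theorem A(i). For the second, take $G$ as in (b), and let $n\ge m$ be large enough that $G\subseteq A_m=A_\infty\cap S_m$. Suppose $g\in G$ and $\pi g\in S_n$. Put $k=\max\operatorname{supp}g$, with $k=0$ for empty support. Then $\pi$ maps $[k]$ into $[n]$, so $G_n=\Pi G\cap S_n$ is finite.

Factor $\pi|_{[k]}=\tau\rho$ through $[m]$ as in (3). Then $\rho g\in\Pi G\cap S_m\subseteq A_m$. Hence $G_n\subseteq\Pi_{m,n}A_m$, and equation (2) applies. ∎

The proviso in part 1 is used tacitly in [KLR]. It holds for $R_n$, $\mathbb R^n_{\ge0}$ and $\mathbb Z^n_{\ge0}$, but it cannot be dropped. With identity closures, the chain $A_n=S_n=\{ke_i:1\le i,k\le n\}$ satisfies (c) but not (a).

### Ideals

Contrary to a claim in [KLR, §6], ideal generation does not satisfy (C). The set $X=\{x_{1,2},\ x_{1,1}+x_{1,2}\}$ is disjoint from $R_1$, yet the ideal it generates contains $x_{1,1}$. So their Corollary 6.1 is not a special case of the local–global theorem. It is nevertheless true, and part 2 below proves it.

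**Corollary 3.**

1. *(Cohen; Aschenbrenner–Hillar; Hillar–Sullivant.) Every Inc- or Sym-stable ideal of $\bigcup_nR_n$ is generated by finitely many orbits.*
2. *Every Sym-invariant chain of ideals stabilizes, is generated in bounded support size, and is eventually saturated.*

**Proof.** Every increasing map $[m]\to[n]$ extends to a permutation of $[n]$, so Sym-invariance implies Inc-invariance.

(1) If $Q$ is such an ideal, then $(Q\cap R_n)$ is an Inc-invariant chain. By the proof of Theorem B it has finitely many generators $g\in Q\cap R_{k(g)}$. Their orbits generate $Q$.

(2) Stabilization and the bound on supports follow from Theorem B. For saturation, take the generators $g$ from (1) with $Q=\bigcup_n I_n$. For large $n$ they all lie in $I_n$. Since $I_n$ is stable under permutations of $[n]$, it contains $\pi(g)$ for every increasing $\pi:[k(g)]\to[n]$. These elements generate $Q\cap R_n$, so $I_n=Q\cap R_n$. ∎
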